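# Recovering algorithms for Motzkin and Schröder paths: a short analysis and the correct limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacher's main theorem on his samplers for Motzkin and Schröder paths asserts optimal entropy, mean time factors 5/4 and 7/4, and two explicit limit laws. We derive the entropy and mean assertions, for all nine algorithms at once, from one product formula. We show that the two limit laws are false as stated. We then obtain the correct laws by running the algorithms backwards.

## 1. Introduction

The Florentine algorithms of Barcucci, Pinzani and Sprugnoli [4] sample a positive lattice path by drawing steps and restarting whenever the path becomes negative. On average they draw about twice as many steps as they output. Bacher [1], building on [2, 3], repairs the path instead of restarting.

The *time factor* of a sampler is its time divided by the number of steps of its output. Its *entropy factor* is the randomness consumed divided by the entropy of its output.

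Let $t_1>t_2>\cdots$ be a Poisson process on $(0,1]$ with intensity $dx/(2x)$. Let $U,V_1,V_2,\dots$ be uniform on $[0,1]$, independent of each other and of the process. Put $S=\sum_k t_kV_k$.

**The claim of [1, Theorem 8].** *The recovering algorithms have entropy factor tending to 1. Their time factor tends in law to $1+S$ (mean $5/4$) for positive paths, and to $1+S+U$ (mean $7/4$) for excursions.*

I know of no later proof or correction. **The claim cannot be proved as stated, because both limit laws are wrong.**

The proof in [1] treats the costs of different recoveries as independent. The recovery times are independent, but the cost of a recovery carries information about the path it produces. For example, in the notation of Section 2, consider a Motzkin recovery of the path $\mathsf{fd}$.

- If both steps are unfolded, the result is $\mathsf{uf}$ or $\mathsf{uu}$, and the next step cannot trigger a recovery.
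- If one step is unfolded, the result may be $\mathsf{ff}$, and the next step can trigger one.

This dependence survives in the limit.

To state the correct laws, define for a continuous function $e$ and $0\le s\le t$
$$\Delta_te(s)=2\min_{[s,t]}e-e(t),\qquad \Phi_te(s)=e(s)-\bigl(\Delta_te(s)\bigr)^+ ,$$
and keep $\Phi_te$ constant after $t$. The function $\Delta_te$ is continuous and nondecreasing. If $e\ge0$ and $e(0)=0$, then $\Phi_te$ has the same two properties and $\Delta_te$ has a zero. Let $\gamma_te$ be its largest zero.

Let $m$ be a Brownian meander on $[0,1]$, independent of $(t_k)$. Put
$$e_0=m,\qquad e_k=\Phi_{t_k}e_{k-1},\qquad S^*=\sum_{k\ge1}\bigl(t_k-\gamma_{t_k}e_{k-1}\bigr),\qquad U^*=1-\gamma_1m .$$
The series converges because $\mathbf E\sum_k t_k=1/2$.

**Theorem.** *The following hold for Algorithms 2–10 of [1], including the coloured Motzkin versions, in the cost model of [1].*

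**(A)** *The entropy factor tends to 1 in $L^1$. The expected time factor tends to $5/4$ for positive paths and to $7/4$ for excursions.*

**(B)** *The time factor tends in law to $1+S^*$ for positive paths and to $1+S^*+U^*$ for excursions. Moreover $\mathbf ES^*=1/4$, and $U^*$ is uniform on $[0,1]$.*

**(C)** *There is $\alpha>0$ such that, for all large integers $z$,*
$$\log\mathbf E e^{zS^*}\ge \alpha\,\frac{e^z}{z},\qquad \log\mathbf E e^{z(S+U)}\le z+\frac{2e^z}{z^2}.$$
*Hence neither $S^*$ nor $S^*+U^*$ has the law of $S$ or of $S+U$.*

**What is new.** Parts (B) and (C) are new. Part (A) is the correct part of Bacher's theorem. Its proof here is elementary and common to all nine algorithms. It needs no Poisson coupling, no asymptotic enumeration and no lemma on little Schröder paths. It also accounts exactly for the conditioning on success, which [1] sets aside.

The algorithms, Lemma 1(a,b), the independence of recovery times and the estimate for failed runs are Bacher's. Everything we use from them is proved below. The map $\Phi$ is a close relative of the meander–excursion transformations of Bertoin and Pitman [5]. Beyond textbook probability, we use two classical facts about the meander, stated in Section 5, and only for (B) and (C).

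## 2. The algorithms

### Paths

A path is a word in the steps $\mathsf u,\mathsf d,\mathsf f,\mathsf g$, of heights $1,-1,0,0$. There are two models.

- **Motzkin.** All steps have length 1. Their probabilities are proportional to $1,1,1,c$, with $c\ge0$ fixed. Ordinary Motzkin paths are the case $c=0$, where $\mathsf g$ is omitted.
- **Schröder.** The steps $\mathsf u,\mathsf d,\mathsf f$ have lengths $1,1,2$ and probabilities $r,r,r^2$, where $r=\sqrt2-1$.

Write $|\omega|$ for the number of steps of $\omega$, $\ell(\omega)$ for its length and $h(\omega)$ for its final height. Its weight $w(\omega)$ is the product of its step probabilities. The *free walk* has independent steps. Let $\eta$ be the entropy of a step and $1/\kappa$ its mean length.

A path is *positive* if no prefix has negative height. An *excursion* is a positive path of height 0. A *Łukasiewicz path* is an excursion followed by $\mathsf d$. A Schröder path is *little* if it has no $\mathsf f$ at height 0.

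### Operations

A *cut* of a Łukasiewicz path is a factorization $\sigma\tau$ with $\tau$ nonempty. If $h(\sigma)=k$, then $\tau=\tau_k\mathsf d\cdots\tau_0\mathsf d$ for unique excursions $\tau_j$. Define
$$\operatorname{unfold}(\sigma,\tau)=\sigma\,\mathsf u\tau_k\cdots\mathsf u\tau_0 .$$
The result has height $2k+1$, and the displayed $\mathsf u$'s are its last departures from the heights $k,\dots,2k$. Every positive path of height $2k+1$ decomposes uniquely in this way. So unfolding is a bijection from cut Łukasiewicz paths to positive paths of odd height, preserving length and weight. Its inverse is *folding*.

An *edit* inserts, deletes or replaces one letter. The algorithms use three special edits.

- *Flip* exchanges $\mathsf u\leftrightarrow\mathsf f$ at the last letter in $\{\mathsf u,\mathsf f\}$, called the flippable letter. It rejects if there is none.
- *Extend* appends $\mathsf u$ or $\mathsf d$, each with probability $r$. With the remaining probability $r^2$, it replaces a final $\mathsf u$ or $\mathsf d$ by $\mathsf f$, maps $\omega\mathsf f$ to $\operatorname{extend}(\omega)\mathsf f$, and rejects the empty path.
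- *Lift* replaces the first $\mathsf f$ at height 0 by $\mathsf u$.

### Recovery

Let $\lambda$ be a Łukasiewicz path of length $i$. In the Motzkin model, put $q_i=1/(2i+\max(1,c))$. Recovery returns:

- **M1.** For each cut, $\operatorname{unfold}(\sigma,\tau)$ with probability $q_i$.
- **M2.** For each cut, $\operatorname{flip}(\operatorname{unfold}(\sigma,\tau))$ with probability $q_i$.
- **M3.** If the flippable letter of $\lambda$ is $\mathsf f$, $\operatorname{flip}(\lambda)$ with probability $q_i$. Otherwise, $\lambda$ with its last $\mathsf d$ replaced by $\mathsf g$, with probability $cq_i$.

With the remaining probability it rejects.

In the Schröder model $i$ must be odd. Put $q_i=1/(i+r)$ for odd $i$ and $q_i=0$ for even $i$. Recovery returns:

- **S1.** For each cut, $\operatorname{unfold}(\sigma,\tau)$ with probability $q_i$.
- **S2.** For each factorization $\lambda=\sigma\mathsf f\tau$, the path $\operatorname{extend}(\operatorname{unfold}(\sigma,\tau))\mathsf f$ with probability $q_i$. This is rejected if its height is 0.
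- **S3.** $\lambda$ with its last $\mathsf d$ replaced by $\mathsf f$, with probability $rq_i$.

The *cut position* is $a_i=\ell(\sigma)$. In cases M3 and S3 we set $a_i=i-1$.

### Runs and samplers

A *run* starts from the empty path and has stages $1,\dots,n$. At stage $i$, if the current length is $i-1$, it appends a random step. If this creates a Łukasiewicz path $\lambda_i$, it applies recovery. Let $\omega_i$ be the path after stage $i$, and $A$ the set of stages with a recovery. The run *succeeds* if it never rejects.

Each sampler performs a run and then finishes as in the table. Any rejection restarts the whole sampler. Throughout, $n$ is the number of stages, so the output has length $n+O(1)$. Algorithms 2 and 3 are Motzkin and the others are Schröder. Algorithms 3, 6 and 8 produce excursions.

| No. | Finishing step |
|---|---|
| 2 | None. |
| 3 | If the height is even, flip and require height $\ge1$. Fold and delete the last $\mathsf d$. |
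| 4 | If the length is $n+1$, delete the last $\mathsf f$. |
| 5 ($n$ odd) | Do 4. If the length is $n-1$, extend and require height $\ge1$. |
| 6 ($n$ even) | Do 4. If the length is $n$, extend, require height $\ge1$ and fold. Otherwise fold and insert $\mathsf f$ at the cut. Delete the last $\mathsf d$. |
| 7 ($n$ even) | With probability $r/(n+1+r)$, do 6 (the *rare branch*). Otherwise do 4 and, if the length is $n-1$, extend and require height $\ge2$. |
| 8 | Do 6. If the path is not little, lift and append $\mathsf d$. |
| 9 | Do 7. If the path is not little, lift, extend and require a little path. |
| 10 | Do 9 and extend. Reject a path ending with $\mathsf f$ at height 1. If the height is $-1$, replace the final $\mathsf{dd}$ by $\mathsf f$. |

The table shows the following.

**(F)** *Finishing consists of $O(1)$ edits and at most one fold. Outside the rare branch, only the excursion samplers fold, and finishing can reject only if $h(\omega_n)\le3$.*

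For the last point, each rejection is caused by a flip or extend acting on a path of height at most 2. The earlier edits lower the height by at most 1 in total.

### Costs

We use the conventions of [1].

- Drawing a step costs one unit of time and $\eta$ bits.
- Folding or unfolding at a cut $\sigma\tau$ costs time $|\tau|+O(1)$, including any insertion or deletion at the cut.
- Choosing the case of a recovery costs $O(\log(i+1))$ bits.
- Flip and extend cost $O(1)$ per letter inspected.
- Everything else costs $O(1)$. For lift, as in [1], the position of the first $\mathsf f$ at height 0 is maintained as letters are written.

## 3. The product formula

Let $L_i$ be the set of Łukasiewicz paths of length $i$. Let $P_i$ be the set of positive paths of length $i$, together with, in the Schröder model, those of length $i+1$ ending in $\mathsf f$. Put $l_i=w(L_i)$ and $p_i=w(P_i)$. Let $\pi_i$ be the probability law $w/p_i$ on $P_i$.

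**Lemma 1.**

(a) *If $\omega'$ is a positive Schröder path of length $j+1$ and height $\ge1$, then $\sum_\omega\mathbf P(\operatorname{extend}(\omega)=\omega')=r$, the sum being over positive paths of length $j$.*

(b) *Recovery outputs lie in $P_i$, and for each $\omega\in P_i$,*
$$\sum_{\lambda\in L_i}w(\lambda)\,\mathbf P(\text{recovery turns }\lambda\text{ into }\omega)=q_i\,w(\omega).$$

(c) *On an input with law $w/l_i$, recovery rejects with probability $O(1/i)$.*

*Proof.* (a) This is clear if $\omega'$ ends in $\mathsf u$ or $\mathsf d$. A path $\sigma\mathsf f$ comes from $\sigma\mathsf u$, from $\sigma\mathsf d$, or from the recursive case. By induction the total is $r^2+r^2+r^3=r$.

(b) In the Motzkin model, M1 produces each positive path of odd height once. M2 produces once each positive path of even height whose flip is positive. A path does not rise after its flippable letter, so the remaining paths are the excursions whose flippable letter is $\mathsf u$ or absent. M3 produces each of these once, by its first rule if the path ends in $\mathsf d$ and by its second if it ends in $\mathsf g$. Only this last rule changes the weight, by the factor $c$ that also appears in its probability.

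In the Schröder model, all paths of $L_i$ have weight $r^i$, and S1 produces each positive path of length $i$ once. The other paths of $P_i$ have weight $r^{i+1}$. Those of height 0 come from S3. Those of height $\ge2$ come from S2, where $\operatorname{unfold}(\sigma,\tau)$ ranges once over the positive paths of length $i-2$. Part (a) supplies the factor $r$.

(c) In the Motzkin model, M1 and M2 never reject and have total probability $1-O(1/i)$. In the Schröder model, rejection needs a factorization $\sigma\mathsf f\tau$ with $\operatorname{unfold}(\sigma,\tau)$ of height 1. Sending it to $\operatorname{unfold}(\sigma,\tau)\mathsf{dd}$ is an injection into $L_i$. So the rejection probability is at most $q_i$. ∎

**Proposition 2 (product formula).** *For $I\subseteq\{1,\dots,n\}$ and $\omega\in P_n$,*
$$\mathbf P(\text{success},\ A=I,\ \omega_n=\omega)=w(\omega)\prod_{i\in I}q_i. \tag{1}$$

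*Proof.* Before recovery, stage $i$ turns the measure $w$ on $P_{i-1}$ into the measure $w$ on $P_i\cup L_i$. By Lemma 1(b), recovery turns the part on $L_i$ into $q_iw$ on $P_i$. Induct on $i$. ∎

Thus, **given success, $\omega_n$ has law $\pi_n$, and the events $\{i\in A\}$ have probabilities $q_i/(1+q_i)$ and are independent of each other and of $\omega_n$.**

Put $Q_n=\prod_{i\le n}(1+q_i)$. Taking logarithms gives $Q_n\sim C\sqrt n$ for some $C>0$. By (1), the success probability is $s_n=Q_np_n$.

Summing Lemma 1(b) over $\omega$ and using (c) gives $l_i=O(p_i/i)$. So the probability of rejection at stage $i$ is
$$s_{i-1}-s_i=Q_{i-1}\,l_i\cdot O(1/i)=O(s_i/i^2). \tag{2}$$
Every $s_i$ is positive and $\sum i^{-2}$ converges. Hence
$$s_n\downarrow s_\infty>0,\qquad s_n-s_\infty=O(1/n),\qquad p_n\asymp n^{-1/2},\qquad l_n=O(n^{-3/2}). \tag{3}$$
A positive path of height at most 3 becomes Łukasiewicz after appending at most four $\mathsf d$'s. Therefore
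$$\pi_n(h\le3)=O\bigl((l_{n+1}+\dots+l_{n+5})/p_n\bigr)=O(1/n). \tag{4}$$

Call a path *typical* if, in every prefix $\sigma$, every letter $x$ occurs $w(x)|\sigma|\pm n^{2/3}$ times. In a typical path, a factor of length $j$ has $\kappa j+O(n^{2/3})$ steps and satisfies $-\log_2w=\eta\kappa j+O(n^{2/3})$. It contains a $\mathsf u$ unless $j=O(n^{2/3})$.

By Hoeffding's inequality, the free walk of $2n$ steps is atypical with probability $O(n\exp(-n^{1/3}))$. By (1), any given path occurs at stage $i$ with probability at most $Q_n$ times its weight. A union bound over $i$ gives
$$\mathbf P(\text{some }\omega_i\text{ or }\lambda_i\text{ is atypical})=O(1/n). \tag{5}$$

## 4. Entropy and mean time: proof of (A)

In Sections 4 and 5, the symbols $A,a_i,\omega_i,\lambda_i$ refer to the sampler's first successful run. This has the law of a run conditioned on success. Put
$$X_n=\frac1n\sum_{i\in A}(i-a_i),\qquad D_n=\frac1n\sum_{i\in A}i .$$
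By independence and $q_i\le1/i$, the variables $X_n\le D_n$ are bounded in $L^2$, and $\mathbf E|A|=O(\log n)$.

For excursion samplers let $Y_n=\ell(\tau)/n$, where $\sigma\tau$ is the cut of the final fold. For the other samplers let $Y_n=0$.

**Proposition 3.** *The time factor is $1+X_n+Y_n+o(1)$ and the entropy factor is $1+o(1)$, with errors tending to 0 in $L^1$.*

*Proof.* **Failed runs.** A recovery at stage $i$ costs $O(i)$ in both time and bits. Rejection at stage $j$ depends on the past only through $\omega_{j-1}$. By (1), given such a rejection, each earlier stage $i$ has a recovery with probability at most $q_i$. So the run has expected cost $O(j)$. By (2) and (3), the runs before the first success have total expected cost $O(\sum_{j\le n}j\cdot j^{-2})=O(\log n)$.

**Exceptional events.** Consider the event that the first successful run contains an atypical path, belongs to the rare branch, or is rejected in finishing. By (F), (4) and (5), it has probability $O(1/n)$. That attempt costs $O(n(1+D_n))$, and any further attempts have total expected cost $O(n)$. By Cauchy–Schwarz, the event contributes $o(n)$ to the expected costs and $o(1)$ to $\mathbf E(1+X_n+Y_n)$.

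**The main term.** Outside this event, the run draws $|\omega_n|+O(|A|)$ steps, and the output has $\kappa n+O(n^{2/3})$ steps. Each fold or unfold costs $\kappa\ell(\tau)+O(n^{2/3})$.

Each flip or extend costs $O(n^{2/3})$. Indeed, it never passes the last $\mathsf u$, and the bound on $\mathsf u$-free factors survives an unfolding and $O(1)$ edits.

So, up to errors $O((1+|A|)n^{2/3})$, the time is $\kappa n(1+X_n+Y_n)$ and the number of bits is $\eta\kappa n$. These errors have mean $o(n)$.

**The entropy of the output.** It remains to show that the output $W$ has entropy $H\sim\eta\kappa n$. By (F), a given output $\omega$ can come from only $n^{O(1)}$ paths $\omega_n$, each of weight comparable to $w(\omega)$. An attempt is accepted with probability bounded below, so (1) gives $\mathbf P(W=\omega)\le n^{O(1)}w(\omega)$. Hence
$$H\ge\mathbf E[-\log_2w(W)]-O(\log n).$$
The outputs have at most two lengths, so their total weight is at most 2. Gibbs' inequality then gives $H\le\mathbf E[-\log_2w(W)]+1$.

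Finally, $-\log_2w(W)$ is always $O(n)$, and it is $\eta\kappa n+O(n^{2/3})$ outside the exceptional event. ∎

**The mean of $X_n$.** Suppose an unconditioned run calls recovery at stage $i$. Except with probability $O(1/i)$, the position $a_i$ is within 1 of a uniform element of $\{0,\dots,i-1\}$. In the Schröder model, to see this, assign each choice in S2 to the midpoint of its $\mathsf f$.

Given the call, the run fails with probability $O(1/i)$, by Lemma 1(c), (1) and (3). So in the successful run, $\mathbf E[i-a_i\mid i\in A]=i/2+O(1)$. In both models it follows that
$$\mathbf EX_n=\frac1n\sum_{i\le n}\frac{q_i}{1+q_i}\Bigl(\frac i2+O(1)\Bigr)\longrightarrow\frac14 .$$

**The law of $Y_n$.** In an excursion sampler, consider the path about to be folded. Given its length, its law is proportional to $w$ on the positive paths of odd height. For Algorithm 3, each such path comes from itself and from its flip. For Algorithms 6 and 8, this follows from (1) and Lemma 1(a).

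Folding is a weight-preserving bijection, so the cut is uniform given the folded path. By typicality, $Y_n-|\tau|/|\sigma\tau|\to0$ in probability. Thus $Y_n$ tends to the uniform law and $\mathbf EY_n\to1/2$.

Together with Proposition 3, this proves (A). ∎

## 5. Running backwards: proof of (B)

We use two classical facts.

- **Bolthausen [6].** Take a centred random walk with step variance $v\in(0,\infty)$, conditioned to be strictly positive for its first $k$ steps. With time divided by $k$ and height by $\sqrt{vk}$, it converges in law in $C[0,1]$ to $m$.
- **Imhof [7].** If $B$ is a standard three-dimensional Brownian motion, the law of $m$ has density $\sqrt{\pi/2}\,/|B_1|$ with respect to the law of $(|B_s|)_{0\le s\le1}$.

View a path as a piecewise linear function of length, constant after its end. Let $v$ be the variance of the height of a step, and put
$$\beta=\sqrt{\kappa v},\qquad \omega^{[j]}(s)=\frac{\omega(js)}{\beta\sqrt j}\quad(0\le s\le1).$$

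**Lemma 4.** *Under $\pi_n$, the function $\omega^{[n]}$ converges in law to $m$.*

*Proof.* A strictly positive walk is a $\mathsf u$ followed by a positive path. So the Motzkin case is Bolthausen's theorem.

In the Schröder case, compare two events for the free walk: positivity up to length $n$, and positivity for $k=\lfloor\kappa n\rfloor$ steps. On a typical walk they differ only if the first visit to $-1$ occurs at length $n+O(n^{2/3})$. By (3), this has probability $O(n^{2/3-3/2})=o(p_n)$. So the two conditional laws are at total variation distance $o(1)$.

Apply Bolthausen's theorem to the second law. By typicality, passing from steps to length changes rescaled time uniformly by $o(1)$. The $O(n^{2/3})$ free steps that may be needed after step $k$ move the height by $o(\sqrt n)$ in probability. ∎

The next lemma says that a recovery, read backwards, is deterministic up to bounded errors.

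**Lemma 5.** *For every successful recovery,*
$$\sup_{[0,i]}|\lambda_i-\Phi_i\omega_i|=O(1),\qquad \Delta_i\omega_i(a_i)=O(1).$$
*Likewise, the cut position $a$ of a finishing fold satisfies $\Delta_n\omega_n(a)=O(1)$.*

*Proof.* First let $\omega=\operatorname{unfold}(\sigma,\tau)$ have length $i$, with $k=h(\sigma)$ and $a=\ell(\sigma)$. Then $\Delta_i\omega(a)=2k-(2k+1)=-1$, so $\Phi_i$ leaves $\sigma$ unchanged.

The block $\tau_{k-j}$ of $\omega$ has base height $k+1+j$, and $\Delta_i\omega=2j+1$ on it. So $\Phi_i$ lowers it to base height $k-j$. This is its base height in $\sigma\tau$, where it occurs one time unit earlier. Both estimates follow for a pure unfolding.

Every other case differs from a pure unfolding by $O(1)$ edits. For M3 and S3, take $\tau=\mathsf d$. Paths are 1-Lipschitz, so an edit changes the path, its length, and its images under $\Delta$ and $\Phi$ by $O(1)$. ∎

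**Convergence of the paths.** List $A$ as $i_1>i_2>\cdots$, padded with zeros. By (1), for $0<x<y\le1$,
$$\mathbf P\bigl(A\cap(xn,yn]=\varnothing\bigr)=Q_{\lfloor xn\rfloor}/Q_{\lfloor yn\rfloor}\longrightarrow\sqrt{x/y}.$$
By independence, the ratios $i_1/n,\ i_2/i_1,\dots$ converge jointly to independent variables with distribution function $\sqrt x$. This is the law of $t_1,\ t_2/t_1,\dots$.

Since $A$ is independent of $\omega_n$, Lemma 4 gives
$$\bigl(\omega_n^{[n]},\,(i_k/n)_{k\ge1}\bigr)\longrightarrow\bigl(m,\,(t_k)_{k\ge1}\bigr)\quad\text{in law}.$$
By Skorokhod's representation theorem, we may assume that this convergence is almost sure.

Between recoveries the run only appends steps. So $\omega_{i_1}$ is a prefix of $\omega_n$, and $\omega_{i_{k+1}}$ is a prefix of $\lambda_{i_k}$. The map $(t,e)\mapsto\Phi_te$ is continuous in the uniform norm and commutes with rescaling. Lemma 5 and induction on $k$ therefore show that:

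- $\lambda_{i_k}^{[n]}\to e_k$ uniformly;
- every limit point of $a_{i_k}/n$ is a zero of $\Delta_{t_k}e_{k-1}$.

**The zeros are almost surely unique.** First consider $\Delta_1m$. If it has two zeros, it vanishes on an interval. Since $m(1)>0$, there are then rationals $0<a<b<1$ with $m(1)=2\min_{[a,b]}m$. This has probability zero by Imhof's relation, because $|B_1|$ has a density given $B$ on $[0,b]$.

Now let $F\ge0$ be bounded and continuous on $C[0,1]$, and let $\varepsilon>0$. Applying (1) at each stage $i$ gives
$$\mathbf E\bigl[F(\omega_{i_k}^{[i_k]});\ i_k>\varepsilon n\bigr]\le\frac1{s_\infty}\sum_{\varepsilon n<i\le n}q_i\,\mathbf E_{\pi_i}F(\omega^{[i]}).$$
Letting $n\to\infty$ and using Lemma 4, we get
$$\mathbf E\bigl[F\bigl(e_{k-1}(t_k\,\cdot)/\sqrt{t_k}\bigr);\ t_k>\varepsilon\bigr]\le C_\varepsilon\,\mathbf EF(m),$$
with $C_\varepsilon$ independent of $F$. So the law of $e_{k-1}(t_k\,\cdot)/\sqrt{t_k}$ is absolutely continuous with respect to that of $m$. Hence $\Delta_{t_k}e_{k-1}$ also has a unique zero almost surely.

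**Summation.** We now have $(i_k-a_{i_k})/n\to t_k-\gamma_{t_k}e_{k-1}$ for each $k$. For excursion samplers, the last part of Lemma 5 similarly gives $Y_n\to U^*$ in probability.

The stages $i\le\varepsilon n$ contribute at most $\varepsilon$ to $\mathbf EX_n$. Also $\mathbf P(i_K>\varepsilon n)\to\mathbf P(t_K>\varepsilon)$, which tends to 0 as $K\to\infty$. So the terms with $k>K$ are negligible as $n\to\infty$ and then $K\to\infty$.

Thus $X_n\to S^*$ in law, jointly with $Y_n\to U^*$ for excursions. Proposition 3 gives the limit laws in (B). Since $X_n$ is bounded in $L^2$, Section 4 shows that $\mathbf ES^*=1/4$. It also shows that $U^*$ is uniform. ∎

## 6. The laws differ: proof of (C)

A cut near the start of the path is expensive. It also leaves the path low, so another recovery is likely to follow soon. We repeat this $N$ times.

**Lemma 6.** *There is $\theta>0$ such that, for all integers $N\ge1$ and $z\ge3$, with $M=zN$,*
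$$\mathbf P\bigl(S^*\ge N(1-2/z)\bigr)\ge M^{-2}(\theta/M)^N .$$

*Proof.* The law of $S^*$ does not depend on the model, so we use an unconditioned run in the ordinary Motzkin model. Fix $N$ and $z$. Put $T=M-N\ge2N$ and $n=Mb$, and let the integer $b$ tend to infinity.

**A low start.** Let $G$ be the event that the run passes stage $Tb$, and that $\omega_{Tb}$ has height less than $\beta\sqrt b$ throughout $[0,Nb]$ and at $Tb$. By (1), Lemma 4, Imhof's relation and Brownian scaling,
$$\liminf_{b\to\infty}\mathbf P(G)\ge s_\infty\,\mathbf E\Bigl[\frac{\sqrt{\pi T/2}}{|B_T|};\ \max_{[0,N]}|B|<1,\ |B_T|<1\Bigr]\ge\theta_0^N M^{-2}$$
for an absolute constant $\theta_0>0$. The last inequality follows from three observations.

- The density factor is at least 1 on the event.
- From any point of the ball of radius $1/2$, the motion $B$ has probability bounded below of staying in the open unit ball for one time unit and ending in the smaller ball.
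- From any point of the unit ball at time $N$, the Gaussian density gives probability at least a constant times $(T-N)^{-3/2}$ that $|B_T|<1$.

**Expensive recoveries.** After $G$, require the following in rounds $j=1,\dots,N$:

1. The next recovery is called within $b$ stages.
2. It is of type M1, with cut position in $[(N-j)b,\ (N-j+1)b)$.

The cuts move from right to left, and unfolding changes nothing to the left of its cut. So every cut is made in a part of the path unchanged since stage $Tb$, at height less than $\beta\sqrt b$. Every round therefore starts at height less than $2\beta\sqrt b+1$.

A standard normal variable is below $-2$ with probability greater than $1/50$. By the central limit theorem, requirement 1 thus has conditional probability at least $1/50$ for large $b$.

The call occurs at a stage $i\le Tb+Nb=n$. So requirement 2 has conditional probability $bq_i\ge b/(2n+1)\ge1/(3M)$.

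Hence $G$ and all $N$ rounds occur with probability at least $M^{-2}(\theta/M)^N-o(1)$, where $\theta=\theta_0/150$. Each of these $N$ recoveries has
$$i-a_i\ge(T-N)b=(1-2/z)n.$$

**Passing to the limit.** Rejection after stage $Tb$ has probability $s_{Tb}-s_n\to0$. Conditioning on success can only increase the probability of an event contained in success. Therefore
$$\liminf_{b\to\infty}\mathbf P\bigl(X_n\ge N(1-2/z)\bigr)\ge M^{-2}(\theta/M)^N.$$
The portmanteau theorem for closed sets completes the proof. ∎

Lemma 6 gives
$$\mathbf Ee^{zS^*}\ge(zN)^{-2}\Bigl(\frac{\theta e^{z-2}}{zN}\Bigr)^N .$$
For large $z$, take $N=\lfloor\theta e^{z-3}/z\rfloor$. Then $\log\mathbf Ee^{zS^*}\ge N-2\log(zN)$, which gives the first inequality of (C).

For the second, the exponential formula for Poisson processes gives, as in [2],
$$\log\mathbf Ee^{zS}=\int_0^1\Bigl(\frac{e^{zx}-1}{zx}-1\Bigr)\frac{dx}{2x}=\sum_{k\ge1}\frac{z^k}{2k\,(k+1)!}\le2\sum_{k\ge1}\frac{z^k}{(k+2)!}\le\frac{2e^z}{z^2}.$$
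Adding $U\le1$ increases the logarithm by at most $z$. So for large integers $z$,
$$\mathbf Ee^{z(S^*+U^*)}\ge\mathbf Ee^{zS^*}>\mathbf Ee^{z(S+U)}\ge\mathbf Ee^{zS}.$$
This proves (C). ∎

The proof of Lemma 6 applies to any limit in law of $X_n$ in the ordinary Motzkin model. The refutation of [1, Theorem 8] can therefore be checked without the backward construction of Section 5.
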